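\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{On the Joint Range of Relative Entropies and a Channel Coding Theorem: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of Sason's characterization of the pairs $\bigl(D(Q\|P_1),D(Q\|P_2)\bigr)$ which occur when the total variation distance between $P_1$ and $P_2$ is at least a prescribed value. These pairs fill the convex region above a family of lines indexed by the order of the R\'enyi divergence, and each pair is realized by three mutually absolutely continuous measures on two points. The proof realizes a given pair directly, by fixing $Q$ and moving $P_1$ and $P_2$ apart, and it then identifies the region by separation in the plane. The constrained minimization of the R\'enyi divergence, on which the original proof is built, does not have to be solved.
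\par A short self-contained proof is also given for Sason's extension of the Shulman--Feder bound for binary linear block codes.
\end{abstract}

\section{Introduction}

Sharp relations between divergence measures have been studied extensively. The least relative entropy compatible with a given total variation distance was determined by Fedotov, Harremo\"es and Tops{\o}e \cite{FHT}, and Pinsker-type bounds for the R\'enyi divergence were obtained by Gilardoni \cite{Gilardoni}. Joint ranges of $f$-divergences between two measures are treated in \cite{GSS} and \cite{HV}.

In \cite{Sason}, Sason solved a problem of this kind for three measures. The main result there, \cite[Theorem~1]{Sason}, describes the set of all pairs $\bigl(D(Q\|P_1),D(Q\|P_2)\bigr)$ subject to $|P_1-P_2|\geq\varepsilon$, and it asserts that a binary alphabet suffices to realize each of them. The description is in terms of the least value $g_\alpha(\varepsilon)$ of the R\'enyi divergence $D_\alpha(P_1\|P_2)$ under the same constraint.

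The only earlier proof of which we are aware is the one in \cite{Sason} and its conference version. Its main effort goes into showing that every point of the region occurs. The minimizer for $g_\alpha(\varepsilon)$ is located through Lagrange duality and the Karush--Kuhn--Tucker equations \cite[Proposition~3]{Sason}. The unique solvability of these equations rests on a monotonicity statement \cite[Lemma~3]{Sason}, proved with three auxiliary lemmas. Boundary points are then matched with minimizers by a tangency argument. Interior points are reached by varying $\varepsilon$, which calls for the continuity, strict monotonicity and unboundedness of $g_\alpha(\cdot)$.

The present proof needs none of these steps. They are replaced by the following observation. On a binary alphabet with $Q$ fixed, each of the two relative entropies can be raised independently to any larger value by moving $P_1$ and $P_2$ apart, and such a move preserves the constraint. The two equations $D(Q\|P_1)=x$ and $D(Q\|P_2)=y$ may therefore be relaxed to inequalities, and these inequalities are convex. Thus the locus is a closed convex set, and it only remains to read off its supporting lines. The function $g_\alpha$ enters solely through its definition.

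The other ingredients are known. The reduction to two points by data processing is classical, and it is applied to pairs of measures in \cite{FHT} and \cite[Lemma~2]{Sason}; here it is applied to the triple. Convexity in the Bernoulli parameters is exploited for pairs of measures in \cite{Asoodeh} and \cite{FHT}. The variational formula for the R\'enyi divergence, which is also used in \cite{Sason}, is due to van Erven and to Shayevitz (see \cite{EH}, \cite{Shayevitz}), and its brief proof is included.

The second theorem in \cite{Sason}, which is independent of the first, bounds the error probability of a binary linear block code by means of a R\'enyi divergence of its distance spectrum. Its proof there starts from an inequality derived in \cite[Appendix~A]{ShamaiSason}. We prove this theorem as well, without appealing to that inequality.

Section~\ref{sec:binary} introduces the relaxed problem, and Section~\ref{sec:locus} deduces the main theorem. Section~\ref{sec:coding} treats the coding theorem. The three lemmas are proved in the appendices. All logarithms are natural.

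\subsection*{Definitions and Notation}

Let $P_1,P_2$ be probability measures on a common measurable space, with densities $f_1,f_2$ relative to $\mu=P_1+P_2$.

\begin{definition}[Total variation distance]
With $\mathcal{F}=\{f_1>f_2\}$,
\begin{equation}\label{eq:tv}
|P_1-P_2|=\int|f_1-f_2|\dd\mu=2\bigl(P_1(\mathcal{F})-P_2(\mathcal{F})\bigr).
\end{equation}
\end{definition}

\begin{definition}[R\'enyi divergence]
For $\alpha\in(0,1)$, and also for $\alpha>1$ if $P_1\ll P_2$,
\begin{equation}
D_\alpha(P_1\|P_2)=\frac1{\alpha-1}\log\int f_1^\alpha f_2^{1-\alpha}\dd\mu .
\end{equation}
On a finite set, $D_\infty(P_1\|P_2)=\log\max (f_1/f_2)$. For $\alpha\in(0,1)$ and $\varepsilon\in(0,2)$, let
\begin{equation}\label{eq:g}
g_\alpha(\varepsilon)=\inf_{P_1,P_2\colon|P_1-P_2|\geq\varepsilon}D_\alpha(P_1\|P_2),
\end{equation}
where the underlying space is arbitrary.
\end{definition}

\begin{definition}[Relative entropy]
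Set $D(Q\|P)=\int\log\frac{\mathrm{d}Q}{\mathrm{d}P}\dd Q$ if $Q\ll P$, and $D(Q\|P)=\infty$ otherwise. For Bernoulli measures with parameters $q,p\in[0,1]$, this equals
\begin{equation}\label{eq:d}
d(q\|p)=q\log\frac qp+(1-q)\log\frac{1-q}{1-p},
\end{equation}
where $0\log\frac0b=0$ for $b\geq0$, and $a\log\frac a0=\infty$ for $a>0$.
\end{definition}

We use two textbook properties of the relative entropy (see, e.g., \cite{EH}):
\begin{itemize}
\item[(A)] The function $d\colon[0,1]^2\to[0,\infty]$ is jointly convex and lower semicontinuous.
\item[(B)] $D(Q\|P)\geq d\bigl(Q(\mathcal{F})\|P(\mathcal{F})\bigr)$ for every event $\mathcal{F}$ (data processing).
\end{itemize}

\section{A Relaxed Problem on a Binary Alphabet}
\label{sec:binary}

Fix $\varepsilon\in(0,2)$, and put $\delta=\varepsilon/2$. Let $\K$ be the set of points $(x,y)\in\mathbb{R}^2$ for which some $(p_1,p_2,q)\in[0,1]^3$ satisfies
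\begin{equation}\label{eq:K}
p_1-p_2\geq\delta,\qquad d(q\|p_1)\leq x,\qquad d(q\|p_2)\leq y .
\end{equation}
Such a triple is called a \emph{witness} for $(x,y)$. Clearly $\K$ is a nonempty subset of $[0,\infty)^2$, and a point of $\K$ stays in $\K$ when its coordinates are increased.

\begin{lemma}\label{lem:convex}
The set $\K$ is closed and convex. If $P_1,P_2,Q$ are any probability measures with $|P_1-P_2|\geq\varepsilon$, then $\bigl(D(Q\|P_1),D(Q\|P_2)\bigr)\in\K$ whenever both coordinates are finite.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:convex}.
\end{IEEEproof}

The next lemma shows that the relaxation has added no points.

\begin{lemma}\label{lem:exact}
Every $(x,y)\in\K$ has a witness $(p_1,p_2,q)\in(0,1)^3$ with
\begin{equation}
d(q\|p_1)=x,\qquad d(q\|p_2)=y .
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:exact}.
\end{IEEEproof}

\section{The Locus of the Two Relative Entropies}
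\label{sec:locus}

The problem posed in \cite{Sason} is the following.

\begin{question}\label{q}
Given $\varepsilon\in(0,2)$, which points of $\mathbb{R}^2$ have the form $\bigl(D(Q\|P_1),D(Q\|P_2)\bigr)$ for mutually absolutely continuous probability measures $P_1,P_2,Q$ with $|P_1-P_2|\geq\varepsilon$?
\end{question}

The R\'enyi divergence appears in the answer through the formula of van Erven and Shayevitz.

\begin{lemma}\label{lem:var}
For $\alpha\in(0,1)$ and all probability measures $P_1,P_2$,
\begin{equation}\label{eq:var}
\min_Q\bigl\{\alpha D(Q\|P_1)+(1-\alpha)D(Q\|P_2)\bigr\}=(1-\alpha)D_\alpha(P_1\|P_2).
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:var}.
\end{IEEEproof}

\begin{theorem}[{Sason \cite[Theorem~1]{Sason}}]\label{thm:main}
The locus in Question~\ref{q} is the closed convex region
\begin{equation}\label{eq:region}
\Bigl\{(x,y)\in\mathbb{R}^2\colon\ y+\tfrac{\alpha}{1-\alpha}\,x\geq g_\alpha(\varepsilon)\ \text{ for all }\alpha\in(0,1)\Bigr\},
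\end{equation}
and each of the lines $y+\frac{\alpha}{1-\alpha}x=g_\alpha(\varepsilon)$ touches it. Every point of this region, boundary points included, is realized by mutually absolutely continuous $P_1,P_2,Q$ on a binary alphabet with $|P_1-P_2|\geq\varepsilon$.
\end{theorem}

\begin{IEEEproof}
Bernoulli measures with parameters $p_1,p_2,q\in(0,1)$ are mutually absolutely continuous, and they satisfy $|P_1-P_2|=2|p_1-p_2|$. By Lemmas~\ref{lem:convex} and~\ref{lem:exact}, the locus is therefore equal to $\K$, whether or not mutual absolute continuity is imposed, and all its points are realized on a binary alphabet. It remains to identify $\K$ with \eqref{eq:region}.

Taking the infimum of \eqref{eq:var} over all $P_1,P_2$ with $|P_1-P_2|\geq\varepsilon$ gives
\begin{equation}\label{eq:support}
\inf_{(x,y)\in\K}\bigl\{\alpha x+(1-\alpha)y\bigr\}=(1-\alpha)\,g_\alpha(\varepsilon),\qquad\alpha\in(0,1).
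\end{equation}
This infimum is attained, because $\K$ is a nonempty closed subset of $[0,\infty)^2$ and both weights are positive. Hence $\K$ is contained in \eqref{eq:region}, and it meets each of the lines.

Conversely, let $(x_0,y_0)\notin\K$. Since $\K$ is closed and convex, there are real numbers $a,b,c$ such that
\begin{equation}\label{eq:sep}
ax_0+by_0<c\leq ax+by\qquad\text{for all }(x,y)\in\K .
\end{equation}
Either coordinate can be increased indefinitely within $\K$, so $a,b\geq0$. As $\K\subseteq[0,\infty)^2$, adding a sufficiently small positive number to both $a$ and $b$ preserves \eqref{eq:sep}. After rescaling, we may thus assume that $(a,b)=(\alpha,1-\alpha)$ with $\alpha\in(0,1)$. Now \eqref{eq:support} and \eqref{eq:sep} yield $\alpha x_0+(1-\alpha)y_0<(1-\alpha)g_\alpha(\varepsilon)$, so $(x_0,y_0)$ lies outside \eqref{eq:region}.
\end{IEEEproof}

The following remarks relate the result to its formulation in \cite{Sason}.

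\begin{remark}
In \cite{Sason}, $g_\alpha(\varepsilon)$ is written as a minimum, under either of the constraints $|P_1-P_2|\geq\varepsilon$ and $|P_1-P_2|=\varepsilon$. Both agree with \eqref{eq:g}. Indeed, take a witness for a minimizer $(x,y)$ in \eqref{eq:support}, and put $\theta=\delta/(p_1-p_2)\leq1$. By (A), replacing each $p_i$ with $q+\theta(p_i-q)$ gives a witness for $(\theta x,\theta y)$. Since $(0,0)\notin\K$, minimality forces $\theta=1$. The Bernoulli measures with parameters $p_1,p_2$ are thus at distance exactly $\varepsilon$, and by Lemma~\ref{lem:var} they attain the infimum in \eqref{eq:g}.
\end{remark}

\begin{remark}
The envelope of the lines has to be read as a pointwise supremum. A witness with $q=p_2$ shows that $(x_1,0)\in\K$ for some $x_1$. For $x>x_1$, the point $(x,0)$ is then on the boundary of the region, but it lies on none of the lines. Such points are not reached by tangency, whereas Lemma~\ref{lem:exact} covers them together with all the others.
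\end{remark}

\begin{remark}
A realizing triple can be found by a search in one variable. Given $x,y\geq0$ and $q\in(0,1)$, let $u(q)$ be the largest $p$ with $d(q\|p)\leq x$, and let $v(q)$ be the smallest $p$ with $d(q\|p)\leq y$. By (A), the function $u-v$ is concave. By Lemma~\ref{lem:exact}, $(x,y)$ is in the locus if and only if $u(q)-v(q)\geq\delta$ for some $q\in(0,1)$, and for any such $q$ the triple $\bigl(u(q),v(q),q\bigr)$ realizes $(x,y)$.
\end{remark}

\section{The R\'enyi Divergence Bound for Linear Block Codes}
\label{sec:coding}

Consider a memoryless binary-input channel with output densities $w_0,w_1$ relative to a measure $\nu$. Assume that it is output-symmetric, meaning that a $\nu$-preserving involution of the output alphabet exchanges $w_0$ and $w_1$. Gallager's function \cite[Section~5.6]{Gallager} for equiprobable inputs is
\begin{equation}\label{eq:E0}
E_0(\rho)=-\log\int m^{1+\rho}\dd\nu,\qquad m=\tfrac12\bigl(w_0^\lambda+w_1^\lambda\bigr),\quad\lambda=\tfrac1{1+\rho}.
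\end{equation}

\begin{theorem}[{Sason \cite[Theorem~2]{Sason}}]\label{thm:code}
Let $\mathcal{C}$ be a binary linear code of length $N$ with $M=e^{NR}\geq2$ codewords. Let $P_N$ be the distribution of the Hamming weight of a uniformly chosen nonzero codeword, and let $Q_N(l)=2^{-N}\binom Nl$ for $0\leq l\leq N$. The block error probability under maximum-likelihood decoding satisfies $P_{\mathrm e}<e^{-NE}$, where
\begin{equation}\label{eq:E}
E=\sup_{r\geq1}\ \max_{0\leq\rho\leq1/r}\left[E_0(\rho)-\rho\left(rR+\frac{D_s(P_N\|Q_N)}N\right)\right]
\end{equation}
and $s=\frac r{r-1}\in(1,\infty]$.
\end{theorem}

\begin{remark}
The choice $r=1$ corresponds to the bound of Shulman and Feder \cite{SF}, and the random permutation in the proof below is their device. H\"older's inequality is applied to the distance spectrum already in \cite[Appendix~A]{ShamaiSason}. Here it takes the form of the standard comparison of two probabilities of one event via the R\'enyi divergence (see, e.g., \cite{AM}). The computation in \eqref{eq:gallager} is Gallager's.
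\end{remark}

\begin{IEEEproof}
Let ties be broken uniformly at random. By linearity and symmetry, $P_{\mathrm e}$ equals the error probability given that the zero word is sent. The output $\mathbf{Y}$ then has independent coordinates with density $w_0$, and an error requires a nonzero codeword in the set
\[
B_{\mathbf{Y}}=\Bigl\{\mathbf{c}\in\{0,1\}^N\colon\ \prod_i w_{c_i}(Y_i)\geq\prod_i w_0(Y_i)\Bigr\}.
\]
The probability of this event is unchanged if the coordinates of $\mathcal{C}$ are permuted, so we apply an independent uniformly random permutation. Let $V$ be the resulting law of a uniformly chosen nonzero codeword, and let $U$ be uniform on $\{0,1\}^N$. On words of weight $l$ we have $V/U=P_N(l)/Q_N(l)$. With $\Delta=D_s(P_N\|Q_N)$, H\"older's inequality gives, for every set $B$,
\[
V(B)\leq\|V/U\|_{L^s(U)}\,U(B)^{1/r}=\bigl(e^{\Delta}\,U(B)\bigr)^{1/r}.
\]
Let $0<\rho\leq1/r$. The union bound given $\mathbf{Y}$, together with $\min\{1,t\}\leq t^{r\rho}$ for $t\geq0$, yields
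\begin{equation}\label{eq:union}
P_{\mathrm e}\leq\mathbb{E}\bigl[\min\{1,(M-1)V(B_{\mathbf{Y}})\}\bigr]\leq(M-1)^{r\rho}\,e^{\rho\Delta}\,\mathbb{E}\bigl[U(B_{\mathbf{Y}})^\rho\bigr].
\end{equation}
By Markov's inequality, $U(B_{\mathbf{Y}})\leq\prod_i m(Y_i)\,w_0(Y_i)^{-\lambda}$ almost surely. Since $1-\lambda\rho=\lambda$,
\begin{equation}\label{eq:gallager}
\mathbb{E}\bigl[U(B_{\mathbf{Y}})^\rho\bigr]\leq\left(\int w_0^\lambda\,m^\rho\dd\nu\right)^{N}=\left(\int m^{1+\rho}\dd\nu\right)^{N}=e^{-NE_0(\rho)},
\end{equation}
where the first equality holds by the symmetry of the channel. Combining \eqref{eq:union} and \eqref{eq:gallager} gives $P_{\mathrm e}\leq e^{-NE}$, the case $\rho=0$ being trivial.

Finally, the inequality is strict. If $E=0$, this follows from $P_{\mathrm e}\leq1-\frac1M$. Suppose that $E>0$. Since $m^{1+\rho}\geq2^{-1-\rho}(w_0+w_1)$, we have $E_0(\rho)\leq\rho\log2$, so the optimization in \eqref{eq:E} may be restricted to $\rho\geq\rho_0=E/(2\log2)$. In that range $(M-1)^{r\rho}\leq(1-\frac1M)^{\rho_0}M^{r\rho}$, and hence $P_{\mathrm e}\leq(1-\frac1M)^{\rho_0}e^{-NE}<e^{-NE}$.
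\end{IEEEproof}

\appendices

\section{Proofs of Lemmas~\ref{lem:convex} and~\ref{lem:exact}}

\subsection{Proof of Lemma~\ref{lem:convex}}
\label{app:convex}

By (A), the conditions \eqref{eq:K} define a closed convex subset of $[0,1]^3\times\mathbb{R}^2$. Its projection $\K$ is convex, and it is closed because $[0,1]^3$ is compact. For the second claim, take $\mathcal{F}$ as in \eqref{eq:tv}. By \eqref{eq:tv} and (B), the triple $\bigl(P_1(\mathcal{F}),P_2(\mathcal{F}),Q(\mathcal{F})\bigr)$ is a witness.

\subsection{Proof of Lemma~\ref{lem:exact}}
\label{app:exact}

Let $(p_1,p_2,q)$ be a witness for $(x,y)$, and suppose first that $0<q<1$. Since $x$ and $y$ are finite, $p_1,p_2\in(0,1)$. The function $p\mapsto d(q\|p)$ is continuous on $(0,1)$, and it tends to infinity at both endpoints. By the intermediate value theorem, we can increase $p_1$ within $(0,1)$ until $d(q\|p_1)=x$, and decrease $p_2$ within $(0,1)$ until $d(q\|p_2)=y$. The inequality $p_1-p_2\geq\delta$ is preserved, so this is the required witness.

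It remains to replace a witness with $q\in\{0,1\}$ by one with $0<q<1$. By \eqref{eq:d}, as $t\downarrow0$,
\[
d(t\|t+\delta)=-\log(1-\delta)+t\log t+O(t).
\]
We can therefore fix $t\in(0,1-\delta)$ with $d(t\|t+\delta)<-\log(1-\delta)$. If $q=0$, then $x\geq-\log(1-p_1)\geq-\log(1-\delta)$, so $(t+\delta,\,t,\,t)$ is a witness. If $q=1$, then $y\geq-\log p_2\geq-\log(1-\delta)$, so $(1-t,\,1-t-\delta,\,1-t)$ is a witness, because $d(1-t\|1-t-\delta)=d(t\|t+\delta)$.

\section{Proof of Lemma~\ref{lem:var}}
\label{app:var}

Let $h=f_1^\alpha f_2^{1-\alpha}$ and $Z=\int h\dd\mu$, so that the right side of \eqref{eq:var} is $-\log Z$. The expression being minimized is infinite unless $Q\ll P_1$ and $Q\ll P_2$. If both hold, let $f=\mathrm{d}Q/\mathrm{d}\mu$. By Jensen's inequality,
\[
\alpha D(Q\|P_1)+(1-\alpha)D(Q\|P_2)=\int\log\frac fh\dd Q\geq-\log\int\frac hf\dd Q\geq-\log Z .
\]
If $Z>0$, the choice $f=h/Z$ gives equality. If $Z=0$, both sides of \eqref{eq:var} are infinite.

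\end{document}
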